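\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\pagestyle{plain}

\title{Jacobian variety and Hartogs' theorem\\
--- after Inoue, Konishi and Yamazaki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue, Konishi and Yamazaki \cite{IKY} found an integrable system
whose general level set is a Jacobian with an intersection of theta
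divisors removed. They proved that its subsystems generalizing the even
Mumford system are algebraically completely integrable.
We give a short proof of these theorems in which no flow on the Jacobian
is computed. The removed intersection has codimension at least two, so
{\it every} vector field on the level set is translation invariant.
A count of dimensions shows that there are enough Hamiltonian ones.
\end{abstract}

\maketitle

\section{Introduction}

Mumford \cite{Mumford} realized the complement of the theta divisor in a
hyperelliptic Jacobian as a level set of an integrable system of
$2\times 2$ polynomial matrices. In the even version of this system, due
to Vanhaecke \cite{Van}, two translates of the theta divisor are removed.
Beauville \cite{Beauville} extended Mumford's construction to matrices of
any size $r$.

The even version was extended to any $r$ by Inoue, Konishi and Yamazaki
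\cite{IKY}. Their Lax matrices have the form
\begin{equation}\label{Lax}
  A(x)=\begin{pmatrix} v(x)&{}^t\vec w(x)\\ \vec u(x)&T(x)\end{pmatrix}
  \in M_r(\C[x]),
\end{equation}
where $v$ is a scalar and $v,\vec w,\vec u,T$ have degrees at most
$d,\,d+1,\,d-1,\,d$. Their main result has two parts
(\cite{IKY}, Theorems 2.8, 3.11 and 4.5).
First, the gauge classes of such matrices form a completely integrable
system. Its general level set is the complement $J'$ of the
{\it intersection} of $r$ translates of the theta divisor in the Jacobian
of the spectral curve, and its flows there are linear.
Second, each point of $\PP$ determines an open subsystem which is
algebraically completely integrable, with general level set the complement
of the {\it union} of $r$ translates.

The heart of their proof, as of Beauville's, is the calculation of the
velocity of each Lax flow on the Jacobian. It is done by matching the
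eigenprojectors of $A(a)$ with first order deformations of an invertible
sheaf. Both the linearity and the independence of the flows are read off
from the answer.

In this paper we prove both parts
(Theorems \ref{th:iso}, \ref{th:int} and \ref{th:even})
without that calculation. The point is that the complement of $J'$ has
codimension at least two. By Hartogs' theorem, a vector field on $J'$ is
then translation invariant, whatever its formula may be. The subsystems
inherit this by restriction, although the argument could not be applied
directly to their level sets, which are affine. Independence follows from
the fact that deleting $k$ rows and $k$ columns of a matrix lowers its
rank by at most $2k$. The remaining steps all use the matrix
$(e,Ae,\dots,A^{r-1}e)$, where $e={}^t(1,0,\dots,0)$. It shows that the
gauge group acts freely, it constructs the quotient, and its determinant
locates the theta divisors. As no eigenvectors are used, the hypothesis of
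\cite{IKY}, Theorem 4.5, that the spectral curve be unramified over the
chosen point, can be dropped.

The level sets are determined in \S 2, the integrability is proved in
\S 3, and the subsystems are treated in \S 4. No result of \cite{IKY} or
\cite{Beauville} is assumed. We take for granted the Riemann--Roch theorem,
the splitting of vector bundles on $\PP$ into line bundles, the universal
property of the Jacobian, and Hartogs' theorem in the following form: on a
smooth variety, regular functions extend across closed subsets of
codimension at least two.

\subsection*{Remarks on related works}

The system of \cite{IKY} was studied further by Inoue and Konishi
\cite{IK}, who quote the linearization from \cite{IKY}.
Two general methods for such results are available. One computes the
velocity of a Lax flow as a cohomology class \cite{Griffiths,RS,HSW}.
The other constructs a Poisson structure on a moduli space of stable
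pairs, where the level sets are compact \cite{Markman,Bottacin}.
Our proof needs neither the class nor the moduli space.

To deduce linearity by extending vector fields to a compact torus is an
old idea. It underlies the complex Liouville theorem of Adler and van
Moerbeke (see \cite{AMV}) and is familiar from the Hitchin system
\cite{Hitchin}. For other level sets with complement of codimension at
least two, see \cite{BEHLV}. We have not seen the idea applied to the
present system.

The correspondence between matrices and sheaves in \S 2.3 is that of
\cite{BNR,Beauville}. The Poisson structure of \S 3.1 is that of
\cite{IKY}, modelled on \cite{Beauville}; we carry out the reduction by
means of ideals, as in \cite{IK}. The estimate of its rank is the linear
algebra behind Marsden--Weinstein reduction \cite{MW}. The relation between
$\det(e,Ae,\dots,A^{r-1}e)$ and a divisor on the spectral curve comes from
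the separation of variables \cite{AHH,Sklyanin,SZ}.

\section{Jacobian of the spectral curve}

We work over $\C$ and fix integers $r\ge2$ and $d\ge1$. Put
\[
  O=\cO_{\PP},\qquad E=O\oplus O(-1)^{\oplus r-1}.
\]
The section $e={}^t(1,0,\dots,0)$ spans $H^0(\PP,E)$.

\subsection{Vector fields on the non-special locus}

Consider a finite morphism $\pi:C\to\PP$ of degree $r$, where $C$ is a
smooth connected projective curve of genus $g$. Let $J^g$ be the variety of
invertible sheaves of degree $g$ on $C$. Each $L\in J^g$ satisfies
$h^0(L)-h^1(L)=1$. We set
\[
  J'=\{L\in J^g\mid h^0(L)=1\},\qquad
  \Theta_q=\{L\in J^g\mid h^0(L(-q))\ne0\}\quad(q\in C).
\]
Thus $\Theta_q$ is the theta divisor translated by $q$. The first two
assertions below appear in \cite{IKY} \S 2.1. The third is the key to this
paper.

\begin{proposition}\label{prop:J}
\begin{enumerate}
\item A sheaf $L\in J^g$ lies in $J'$ if and only if $\pi_*L\cong E$.
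\item If $\pi$ is unramified over $c\in\PP$, then
\[
  J^g\setminus J'=\bigcap_{q\in C}\Theta_q
  =\bigcap_{q\in\pi^{-1}(c)}\Theta_q .
\]
\item The set $J'$ is open and dense in $J^g$, and every regular vector
field on $J'$ is the restriction of a translation invariant one.
\end{enumerate}
\end{proposition}

\begin{proof}
1: Write $\pi_*L\cong\bigoplus O(n_i)$. If $L\in J'$, then $h^1(L)=0$ gives
$n_i\ge-1$ for all $i$, and $h^0(L)=1$ gives $\sum(n_i+1)=1$. The converse
is clear.

2: If $h^0(L)\ge2$, then $L$ lies in every $\Theta_q$. If $L\in J'$, its
non-zero section cannot vanish at all points over $c$, because
$H^0(L(-\pi^*c))\cong H^0(E(-1))=0$.

3: By Riemann--Roch, $L\notin J'$ if and only if $L\cong\omega_C(-D)$ for
an effective divisor $D$ of degree $g-2$. So $J^g\setminus J'$ is empty for
$g<2$, and is the image of $C^{g-2}$ otherwise. It is therefore closed of
codimension at least two. The invariant vector fields trivialize the
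tangent bundle of $J^g$. The coefficients of a vector field on $J'$ in this
trivialization extend to $J^g$ by Hartogs' theorem, and hence are constant.
\end{proof}

\subsection{The phase space}

Let $M=\Hom(E,E(d))$ be the space of matrices \eqref{Lax}; its dimension is
$r^2(d+1)$. The gauge group $G$ consists of the automorphisms of $E$ which
fix $e$, that is, of the matrices
\begin{equation}\label{G}
  h=\begin{pmatrix}1&b(x)\\0&B\end{pmatrix},
\end{equation}
where $B\in GL_{r-1}(\C)$ and $b(x)$ is a row of polynomials of degree at
most one. It is connected of dimension $r^2-1$, and
$\End E=\C\,\mathbb{I}_r\oplus\Lie G$. It acts on $M$ by conjugation,
preserving the map
\[
  \psi:M\to V=\Bigl\{y^r+\sum_{i=1}^r s_i(x)y^{r-i}\Bigm|
  \deg s_i\le di\Bigr\},\qquad A\mapsto\det(y\mathbb{I}_r-A(x)).
\]
(In \cite{IKY}, $M$, $G$ and $V$ are called $M(r,d)$, $G_r$ and $V(r,d)$.)

For $P\in V$, the spectral curve $\pi:C_P\to\PP$ is given by $P=0$ in the
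total space of $O(d)$. The powers of $y$ provide a decomposition
\begin{equation}\label{piO}
  \pi_*\cO_{C_P}=\bigoplus_{j=0}^{r-1}O(-jd).
\end{equation}
Hence $C_P$ is connected, of arithmetic genus
\[
  g=\sum_{j=1}^{r-1}(jd-1)=\tfrac12(r-1)(rd-2).
\]
Let $V_{sm}\subset V_{ir}\subset V$ be the open sets where $C_P$ is smooth
and where $P$ is irreducible. Both contain $y^r-x^{rd}+1$. Put
$M_{ir}=\psi^{-1}(V_{ir})$.

To $A\in M$ we attach the matrix
\begin{equation}\label{K}
  K_A=(e,Ae,\dots,A^{r-1}e)=\begin{pmatrix}1&k(x)\\0&N(x)\end{pmatrix}
  :\ \bigoplus_{j=0}^{r-1}O(-jd)\longrightarrow E .
\end{equation}
It satisfies $K_{hAh^{-1}}=hK_A$ for $h\in G$. Its determinant $\Delta_A$
is a section of $O(g)$, so we have $G$-stable open sets
\[
  \cM_c=\{A\in M\mid\Delta_A(c)\ne0\}\quad(c\in\PP),\qquad
  \cM=\bigcup_{c\in\PP}\cM_c .
\]
By induction, the $j$-th column of $N$ is $T^{j-1}\vec u$ plus a
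combination of $\vec u,\dots,T^{j-2}\vec u$. Thus
$\Delta_A=\det(\vec u,T\vec u,\dots,T^{r-2}\vec u)$, and $\cM_c$ is the set
so denoted in \cite{IKY} \S 4.1. If $\Delta_A=0$, the columns of $K_A$ span
a non-zero proper $A$-stable subspace of $\C(x)^r$, so that $\psi(A)$ is
reducible. Therefore $M_{ir}\subset\cM$.

\begin{lemma}\label{lem:quot}
The quotient $X=\cM/G$ is a smooth irreducible variety of dimension
$\dim V+g$. The projection $\eta:\cM\to X$ is a principal $G$-bundle,
trivial over each $X_c=\cM_c/G$, and $X_c$ is affine.
\end{lemma}

\begin{proof}
We first treat $\cM_c$. After a change of coordinate on $\PP$ we may take
$c=0$. For $A\in\cM_0$, let $\beta(x)$ be the Taylor polynomial of order
one of $kN^{-1}$ at $0$, and put
\[
  \gamma(A)=\begin{pmatrix}1&\beta(x)N(0)\\0&N(0)\end{pmatrix}\in G .
\]
Multiplying $K_A$ on the left by \eqref{G} changes $(k,N)$ into
$(k+bN,BN)$, and so $\beta$ into $(\beta+b)B^{-1}$. Hence
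$\gamma(hAh^{-1})=h\gamma(A)$, and conjugation is an isomorphism
$G\times\gamma^{-1}(1)\cong\cM_0$. Since $\cM_0$ is smooth, irreducible and
affine, so is $X_0\cong\gamma^{-1}(1)$.

The quotients $X_c$ glue to give $X$, and
\[
  \dim X-\dim V=r^2(d+1)-(r^2-1)-\sum_{i=1}^r(di+1)=g .
\]
To see that $X$ is separated, note that $K_A^{-1}AK_A$ is the companion
matrix of $\psi(A)$. So $A,A'\in\cM$ lie in the same orbit if and only if
$\psi(A)=\psi(A')$ and $K_{A'}\in(\End E)K_A$. This is a closed condition,
because the linear map $h\mapsto hK_A$ is injective for all $A\in\cM$.
\end{proof}

We write $\psi:X\to V$ also for the induced map. The phase space of
\cite{IKY} is the open set $X_{ir}=M_{ir}/G$.

\subsection{The level sets}

Let $M_P$ and $X_P$ be the scheme-theoretic fibers of $\psi$ over $P$ in
$M$ and in $X$.

\begin{theorem}[cf. \cite{IKY} 2.8]\label{th:iso}
Let $P\in V_{sm}$. Then $\psi:X\to V$ is a submersion along $X_P$, and
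$M_P$ is a principal $G$-bundle whose base $X_P$ is isomorphic to the
variety $J'$ of the curve $C=C_P$.
\end{theorem}

\begin{proof}
The assertion about the bundle follows from Lemma \ref{lem:quot}.
Let $A\in M_P$. By the Cayley--Hamilton theorem, letting $y$ act as $A$
makes $E$ a $\pi_*\cO_C$-module. Thus $E=\pi_*L_A$ for a coherent sheaf
$L_A$ on $C$. This sheaf is torsion free of rank one, hence invertible.
Since $\chi(L_A)=h^0(L_A)=1$, it belongs to $J'$.

The same construction applies to a family of matrices over a base $S$. It
yields a sheaf on $C\times S$ which is flat over $S$ and invertible on the
fibers, hence invertible by Nakayama's lemma. Conjugate families give
isomorphic sheaves, so we obtain a morphism $\lambda:X_P\to J'$.

This morphism is surjective. Indeed, for $L\in J'$ we have
$\pi_*L\cong E$, and multiplication by $y$ gives $A\in M$ with $P(x,A)=0$.
As $P$ is irreducible of degree $r$ in $y$, we get $\psi(A)=P$ and
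$L\cong L_A$.

It is also injective on points with values in $R=\C$ or
$R=\C[\epsilon]/(\epsilon^2)$. Such points lift to $M_P$, and an isomorphism
$L_A\cong L_{A'}$ is an automorphism $h$ of $E\otimes R$ with
$A'=hAh^{-1}$. Dividing $h$ by its $(1,1)$-entry puts it in $G(R)$.

So $\lambda$ is bijective, and injective on tangent spaces. In particular
$\dim\ker d\psi\le g=\dim X-\dim V$ along $X_P$. Hence $\psi$ is a
submersion there, and $X_P$ is smooth of pure dimension $g$. Now $\lambda$
is \'etale and bijective, and thus an isomorphism.
\end{proof}

\section{Integrable system}

\subsection{Hamiltonian structure}

Choose distinct $a_1,\dots,a_{d+2}\in\C$ and set
$\phi(x)=\prod_\alpha(x-a_\alpha)$. Let $\tM\supset M$ be the space of
$r\times r$ polynomial matrices of degree at most $d+1$. For matrices
$B,Z$ of rational functions regular at the $a_\alpha$, put
\[
  \langle B,Z\rangle=\sum_{\alpha=1}^{d+2}
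  \frac{\tr\bigl(B(a_\alpha)Z(a_\alpha)\bigr)}{\phi'(a_\alpha)} .
\]
The coordinates $A(a_\alpha)/\phi'(a_\alpha)$ identify $\tM$ with
$\mathfrak{gl}_r^{\,d+2}$. The standard Lie--Poisson bracket of this space
is
\[
  \{F,F'\}(A)=\langle[B',B],A\rangle,\qquad\text{where }
  dF_A=\langle B,\cdot\,\rangle,\quad dF'_A=\langle B',\cdot\,\rangle .
\]
The Hamiltonian vector field $v_F=\{\,\cdot\,,F\}$ therefore assigns to $A$
the element of $\tM$ which agrees with $[A,B]$ at every $a_\alpha$. In
particular,
\begin{equation}\label{rule}
  v_F(A)=[A,B]\qquad\text{if }dF_A=\langle B,\cdot\,\rangle
  \text{ and }[A,B]\in\tM .
\end{equation}

\begin{lemma}\label{lem:poisson}
\begin{enumerate}
\item There is a Poisson structure on $X$ such that
$\eta^*\{f,f'\}=\{F,F'\}|_{\cM}$, whenever $F,F'$ are local extensions of
$\eta^*f,\eta^*f'$ to $\tM$. Moreover $v_F$ is tangent to $\cM$ and
projects to $v_f$.
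\item If $P\in V_{sm}$, its rank is at least $2g$ at every point of $X_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
1: For a polynomial $s$ of degree at most $d+1$, the sum
$\sum_\alpha s(a_\alpha)/\phi'(a_\alpha)$ is the coefficient of $x^{d+1}$,
by Lagrange interpolation. It follows that the linear functions
$H_\xi=\langle\xi,\cdot\,\rangle$, $\xi\in\End E$, generate the ideal $I$
of $M$ in $\tM$. Indeed, the constant $\xi$ impose degree at most $d$ on
$v,\vec u,T$, and the remaining ones then impose $\deg\vec u\le d-1$.
By \eqref{rule}, $v_{H_\xi}(A)=[A,\xi]$ for $A\in M$. These vectors form the
tangent space to the orbit of $A$.

Since $F|_{\cM}$ is constant along orbits, we have $\{F,H_\xi\}\in I$, and
so $\{F,I\}\subset I$. The same holds for $F'$. Thus $v_F$ is tangent to
$\cM$, and $\{F,F'\}|_{\cM}$ does not depend on the extensions. The Jacobi
identity gives $\{\{F,F'\},H_\xi\}\in I$. As $G$ is connected,
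$\{F,F'\}|_{\cM}$ descends to $X$. The axioms of a Poisson bracket are
inherited from $\tM$, and $v_F$ projects to $v_f$ by definition.

2: Let $A\in M_P$. An invertible sheaf on a finite scheme is trivial, so
the fiber of $E=\pi_*L_A$ at $a_\alpha$ is free of rank one over
$\C[y]/(P(a_\alpha,y))$. Hence the centralizer of $A(a_\alpha)$ has
dimension $r$, and the Poisson form on $T_A^*\tM$ has rank $(d+2)(r^2-r)$.

Let $U\subset T_A^*\tM$ be the annihilator of the tangent space to the
orbit. It has codimension $r^2-1$ and surjects onto $T^*_{\eta(A)}X$. Every
element of $U$ is $dF_A$ for some $F$ as in 1, since we are free to add any
$H_\xi$ to an extension. So the form on $U$ is the pull-back of the Poisson
form on $T^*_{\eta(A)}X$, and the two have the same rank. Restriction to a
subspace of codimension $k$ lowers the rank of a bilinear form by at most
$2k$. The rank in question is therefore at least
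\[
  (d+2)(r^2-r)-2(r^2-1)=(r-1)(rd-2)=2g. \qedhere
\]
\end{proof}

This is the Poisson structure of \cite{IKY} \S 3.3: the $H_\xi$ with
$\xi\in\Lie G$ make up the moment map used there, and $H_{\mathbb{I}_r}$ is
the Casimir function called $t_1$.

\subsection{Vector fields}

For $a\in\C$ and $p\ge0$, consider the Lax vector field
\[
  \Upsilon_a^{(p)}(A)=\frac{[A(a)^p,A(x)]}{x-a}.
\]

\begin{lemma}\label{lem:lax}
The field $\Upsilon_a^{(p)}$ projects to a regular vector field
$\tilde\Upsilon_a^{(p)}$ on $X$ annihilated by $d\psi$. The Hamiltonian
vector field of $\tr A(a)^{p+1}$ on $X$ is
$(p+1)\phi(a)\tilde\Upsilon_a^{(p)}$.
\end{lemma}

\begin{proof}
Everything depends polynomially on $a$, so we may assume $\phi(a)\ne0$.
Let $F(A)=\tr A(a)^{p+1}$ on $\tM$. Lagrange interpolation gives
\[
  dF_A(Z)=(p+1)\tr\bigl(A(a)^pZ(a)\bigr)
  =(p+1)\phi(a)\Bigl\langle\frac{A(a)^p}{a-x},Z\Bigr\rangle .
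\]
Since $\Upsilon_a^{(p)}(A)\in\tM$, \eqref{rule} shows
$v_F=(p+1)\phi(a)\Upsilon_a^{(p)}$, and Lemma \ref{lem:poisson}-1 applies.
Finally, a vector field of the form $[B,A]$ annihilates every $\tr A(x)^k$,
and hence $\psi$.
\end{proof}

\subsection{Translation invariance and integrability}

A map from a smooth irreducible Poisson variety $Y$ to an affine space is
{\it completely integrable} if its components are in involution, are
generically independent, and number $\dim Y-\frac12\rho$, where $\rho$ is
the generic rank of the bracket.

\begin{theorem}[cf. \cite{IKY} 3.11]\label{th:int}
The map $\psi:X\to V$ is completely integrable, and so is its restriction
to $X_{ir}$. For every $P\in V_{sm}$, the Hamiltonian vector fields of the
components of $\psi$ are translation invariant on $X_P\cong J'$, and they
span the $g$-dimensional space of all invariant vector fields. The same is
true of the fields $\tilde\Upsilon_a^{(p)}$.
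\end{theorem}

\begin{proof}
By Newton's identities and interpolation, the functions $\tr A(a)^{p+1}$
generate the algebra $\psi^*\C[V]$. So Lemma \ref{lem:lax} shows that the
Hamiltonian vector fields of this algebra are annihilated by $d\psi$. In
other words, the algebra is in involution. These fields and the
$\tilde\Upsilon_a^{(p)}$ restrict to regular vector fields on
$X_P\cong J'$. They are translation invariant by
Proposition \ref{prop:J}-3.

At a point of $X_P$, let $\sharp:T^*X\to TX$ be the map $df\mapsto v_f$,
and let $W\subset T^*X$ be spanned by the differentials of the components
of $\psi$. By Theorem \ref{th:iso}, these differentials are independent and
$W$ has codimension $g$. We have just seen that $\sharp W\subset TX_P$.
With Lemma \ref{lem:poisson}-2 we get
\[
  2g\le\rank\sharp\le\dim\sharp W+g\le2g .
\]
Hence $\sharp W=TX_P$, which proves the assertions on the span. Also the
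rank equals $2g=2(\dim X-\dim V)$ on the dense open set
$\psi^{-1}(V_{sm})\subset X_{ir}$, which proves complete integrability.
\end{proof}

\begin{remark}
The velocities were not needed above. For completeness we recover them by
the usual cocycle argument (cf. \cite{Griffiths,HSW}). The matrices
\[
  B=\frac{A(a)^p}{x-a},\qquad B'=\frac{A(a)^p-A(x)^p}{x-a}
\]
are endomorphisms of $E$ over $\PP\setminus\{a\}$ and over $\C$
respectively, and $[B,A]=[B',A]=\Upsilon_a^{(p)}(A)$. Over these two open
sets, $1+\epsilon B$ and $1+\epsilon B'$ conjugate $A$ into
$A+\epsilon\Upsilon_a^{(p)}(A)$, and so trivialize the corresponding
deformation of $L_A$. The transition function is
$(1+\epsilon B')^{-1}(1+\epsilon B)=1+\epsilon y^p/(x-a)$. Thus
$\tilde\Upsilon_a^{(p)}|_{X_P}$ is the class in $H^1(C_P,\cO_{C_P})$ of the
principal part of $y^p/(x-a)$ along $\pi^{-1}(a)$. For unramified $a$ this
is the formula of \cite{IKY}, Theorem 3.6.
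\end{remark}

\section{Generalized even Mumford system}

\subsection{The affine level sets}

A completely integrable system is {\it algebraically completely integrable}
if its general level set is isomorphic to an affine open subset of an
abelian variety, in such a way that the Hamiltonian vector fields of the
system become translation invariant (cf. \cite{AMV}). The subsystems of
\cite{IKY} are the open sets $X_c\cap X_{ir}$. We now arrive at the main
theorem.

\begin{theorem}[cf. \cite{IKY} 4.5]\label{th:even}
Let $c\in\PP$. The restrictions of $\psi$ to $X_c$ and to $X_c\cap X_{ir}$
are algebraically completely integrable. For every $P\in V_{sm}$, whether
or not $\pi$ ramifies over $c$, their level set is the affine variety
\[
  X_c\cap X_P\;\cong\;J^g\setminus\bigcup_{q\in\pi^{-1}(c)}\Theta_q .
\]
\end{theorem}

\begin{proof}
The right hand side lies in $J'$, since a sheaf with $h^0\ge2$ belongs to
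every $\Theta_q$. Let $A\in M_P$. The space $H^0(L_A)=H^0(E)$ is spanned by
$e$. So $L_A\notin\Theta_q$ if and only if $e:\cO_{C_P}\to L_A$ is
surjective at $q$. Under \eqref{piO}, the direct image of this map is
$K_A$. As $\pi$ is finite, $e$ is surjective at all points over $c$ if and
only if $K_A$ is surjective at $c$, that is, $\Delta_A(c)\ne0$. Hence the
isomorphism of Theorem \ref{th:iso} restricts to the one asserted.

The level set is closed in $X_c$, and so is affine by
Lemma \ref{lem:quot}. Complete integrability and translation invariance
follow from Theorem \ref{th:int} by restriction to a dense open set.
\end{proof}

\subsection{Example}

Take $r=2$, so that $g=d-1$. Then
\[
  K_A=\begin{pmatrix}1&v\\0&u\end{pmatrix},\qquad\Delta_A=u .
\]
For $c=\infty$, the slice $\gamma^{-1}(1)$ of Lemma \ref{lem:quot} consists
of the matrices with $u$ monic of degree $d-1$ and $\deg v\le d-2$. Over
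the polynomials $P=y^2-f(x)$ with $f$ monic of degree $2d$, we have
moreover $T=-v$, and $w$ is monic of degree $d+1$. These are the Lax
matrices of the even Mumford system \cite{Van}.

If $f$ has simple roots, the affine level set omits two theta divisors.
Passing to $X_P$ means allowing the degree of $u$ to drop. This restores
both divisors, except for the sheaves $\pi^*O(1)\otimes\cO_{C_P}(D)$ with
$D$ effective of degree $g-2$. The vector fields are regular at all the
restored points, and this forces them to be translation invariant.

\end{document}
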